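\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\nn{{\bf n}}
\def\pp{{\bf p}}
\def\vv{{\bf v}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Toric residues of arbitrary systems]{Toric residues of arbitrary systems and non-regular triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
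We extend the toric residue mirror theorem to arbitrary vector-valued Laurent polynomials and to non-regular triangulations. For the Yukawa couplings of a Calabi-Yau hypersurface, we show that the original statement holds if and only if the hypersurface is projective.
\end{abstract}

\maketitle

\section{Introduction}
The Toric Residue Mirror Conjecture (TRMC) of Batyrev and Materov \cite{BM} identifies the Laurent coefficients of a toric residue with intersection numbers on toric moduli spaces of rational curves. It was proved by Szenes and Vergne \cite{SV} and by Borisov \cite{B}. In the form of \cite[Theorem 5.2]{B} it has three hypotheses. The polytope is reflexive and is triangulated from the origin. The residue is taken with respect to the logarithmic derivatives of a single Laurent polynomial. The triangulation is regular. The first hypothesis was removed by Karu \cite{K}, see also \cite{SV2}, and this settled the complete intersection case of \cite{BM2}. Later work \cite{KOUY,On} treats non-abelian quotients.

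This paper deals with the other two hypotheses. We consider any system of the form
\begin{equation}\label{F}
F(t)=\sum_{i=1}^n a_i\,t^{\vv_i}c_i ,\qquad \vv_i\in\ZZ^{d+1},\quad c_i\in\CC^{d+1},
\end{equation}
where the $a_i$ are variables. TRMC concerns the \emph{gradient case} $c_i=\vv_i$. If the $c_i$ are coordinate vectors, we get $d+1$ polynomials with unrelated supports and coefficients. Other choices give sections of toric vector bundles. Our main result, Theorem \ref{main}, computes the Laurent expansion of every residue of every such system at every vertex. The answer is again a Morrison-Plesser series. The triangulation is replaced by an explicit integer combination of bases of the matroid of the $c_i$.

We then consider the series of an arbitrary triangulation. Theorem \ref{nonreg} shows that it equals the toric residue after clearing denominators. In the gradient case it is an integer combination of vertex expansions. Theorem \ref{CY} gives the optimal hypothesis for the Yukawa couplings of a Calabi-Yau hypersurface $X$. Their series are vertex expansions if and only if $X$ is projective, whether or not the ambient variety is. For Batyrev's smooth Calabi-Yau threefolds, projectivity is also equivalent to the convergence of these series at a single point.

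Section \ref{sec.SR} introduces the higher Stanley-Reisner module of a matroid and the integrals on it. Section \ref{sec.MP} defines the weights of bases and the Morrison-Plesser series. The key calculation, which recovers the weights from the Jacobian of $F$, is in Section \ref{sec.jac}, and the main theorem follows in Section \ref{sec.main}. Sections \ref{sec.nonreg} and \ref{sec.CY} treat non-regular triangulations and Calabi-Yau hypersurfaces. In Section \ref{sec.comp} we compare our series with those of \cite{B} and recover TRMC.

Several ideas are borrowed. Writing the residue on the complement of a hyperplane arrangement and studying it tropically is the method of \cite{SV,SV2}. Partial fractions are used as in \cite{BV}, and constant terms of Jacobians as in \cite{X}. The number of solutions of systems like \eqref{F} is studied in \cite{HR,KKS}. Deformed linear relations occur in the $(0,2)$ models of \cite{MM}. The proof in \cite{B} already gives, without regularity, the identity of Theorem \ref{nonreg}(a) for its own setting and some unspecified denominator. It was observed in examples in \cite{BKOS} that the obstruction to projectivity may miss the Calabi-Yau variety.

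\section{Higher Stanley-Reisner modules}\label{sec.SR}
Fix vectors $c_1,\ldots,c_n$ that span $\CC^{d+1}$. A set of indices is called \emph{independent}, a \emph{circuit} or a \emph{basis} if the corresponding $c_i$ are linearly independent, are minimally dependent, or form a basis. For $m\in\ZZ^n$ we put $|m|=\sum m_i$ and $m^+=\{i:m_i>0\}$. We write $e_i$ for the standard basis of $\ZZ^n$ and $e_B=\sum_{i\in B}e_i$.

\begin{definition}
The $\CC[D_1,\ldots,D_n]$-module ${\mathcal A}(c)$ is the quotient of $\CC[D_1^{\pm1},\ldots,D_n^{\pm1}]$ by the span of all $D^m$ with $m^+$ dependent.
\end{definition}

This is the analog of the direct limit of the higher Stanley-Reisner rings of \cite{B}, taken before imposing the linear relations. We will define integrals on it by a localization formula.

Call $\lambda\in\CC^{d+1}$ \emph{admissible} if it lies on no hyperplane spanned by some of the $c_i$. Put
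$$
X_\lambda=\{x\in\CC^n:\ \textstyle\sum x_ic_i=\lambda\},\qquad U_\lambda=X_\lambda\cap(\CC^*)^n .
$$
For a basis $B$ write $\lambda=\sum_{i\in B}\lambda_ic_i$ and $c_j=\sum_{i\in B}\gamma_{ij}c_i$. The $x_j$ with $j\notin B$ are coordinates on $X_\lambda$, and
\begin{equation}\label{xi}
x_i=\lambda_i-\sum_{j\notin B}\gamma_{ij}x_j,\qquad i\in B .
\end{equation}
For admissible $\lambda$ all $\lambda_i$ are nonzero. A regular function on $U_\lambda$ then has a Laurent expansion near the origin of these coordinates. We denote its constant term by $\CT_B$.

\begin{definition}
A \emph{chain} $w$ is an alternating integer-valued function on ordered bases. We put
\begin{equation}\label{int}
\int_wD^m=\sum_B\frac{w_B}{\det c_B}\,\CT_B(x^{m-e_B}),
\end{equation}
where each basis is taken once, in any order.
\end{definition}

The term of $B$ vanishes unless $m^+\subseteq B$, so the integral is defined on ${\mathcal A}(c)$. This term is a Laurent polynomial of degree $|m|-d-1$ in the $\lambda_i$, $i\in B$. It has no pole along $\lambda_i=0$ if $m_i>0$. We also have
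\begin{equation}\label{rels}
\int_wD^{e_B}=\frac{w_B}{\det c_B},\qquad \sum_{i=1}^nc_i\int_wD^{m+e_i}=\lambda\int_wD^m .
\end{equation}
For an ordered independent set $\tau$ of size $d$ we put $\partial w(\tau)=\sum_jw_{(\tau,j)}$, summed over all $j$ that complete $\tau$ to a basis.

\begin{proposition}\label{poly}
If $\partial w(\tau)=0$ for all $\tau\supseteq m^+$, then $\int_wD^m$ is a polynomial in $\lambda$. In particular, it is zero if $|m|\leq d$ and constant if $|m|=d+1$.
\end{proposition}

\begin{proof}
A pole along a hyperplane $H$ can only come from bases $(\tau,j)$ such that $\tau$ spans $H$ and contains $m^+$. Fix such a $\tau$. Put $\alpha_j=\det c_{(\tau,j)}$ and $\rho_j=\alpha_j^{-1}\CT_{(\tau,j)}(x^{m-e_\tau-e_j})$. Since $\partial w(\tau)=0$, it suffices to show that each difference $\rho_j-\rho_{j'}$ is regular at a general point of $H$.

Let $k$ run over the indices outside $\tau\cup\{j,j'\}$. On $X_\lambda$ we have
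$$
\alpha_jx_j+\alpha_{j'}x_{j'}=\det(c_\tau,\lambda)-\sum_k\alpha_kx_k .
$$
Therefore the form
$$
\frac{x^m}{x_1\cdots x_n}\,\frac{dx_{j'}}{\alpha_j}\prod_kdx_k
=-\frac{x^m}{x_1\cdots x_n}\,\frac{dx_{j}}{\alpha_{j'}}\prod_kdx_k
$$
has residue $\rho_j$ at $x_{j'}=x_k=0$ and residue $-\rho_{j'}$ at $x_j=x_k=0$. Integrate it over the torus $|x_{j'}|=\epsilon$, $|x_k|=\epsilon'$, where $\epsilon'\ll\epsilon\ll1$. The integral is holomorphic in $\lambda$ near a general point of $H$. For $\lambda\notin H$ we may shrink $\epsilon'$ further, and the circle $|x_{j'}|=\epsilon$ then encloses exactly the two poles $x_{j'}=0$ and $x_j=0$. So the integral equals $\rho_j-\rho_{j'}$ up to a power of $2\pi\sqrt{-1}$.
\end{proof}

\begin{lemma}\label{span}
Let $\lambda$ be admissible. The regular functions on $U_\lambda$ are spanned by the monomials $x^{e_B+k}$, where $B$ is a basis and $k\in\ZZ^n$ vanishes on $B$. For such a monomial, $\CT_{B'}(x^{e_B+k-e_{B'}})$ is $1$ if $k=0$ and $B'=B$, and is $0$ otherwise.
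\end{lemma}

\begin{proof}
Write a function as $x_1\cdots x_n\,g/\prod_{j\in S}x_j^{r_j}$ with $g$ a polynomial and $r_j>0$. Suppose that the $c_i$ with $i\notin S$ do not span. Then they lie in a hyperplane spanned by some of the vectors $c_i$. If $l$ is its equation, then $1=\sum_{j\in S}l(c_j)x_j/l(\lambda)$ on $X_\lambda$, and multiplication by this identity lowers $\sum r_j$. So we may assume that $S$ is disjoint from a basis $B$. The first claim follows by applying \eqref{xi} to $g$.

Let $\omega$ be a constant volume form on $X_\lambda$ divided by $x_1\cdots x_n$. For every $B$ the form $x^{e_B}\omega$ is a nonzero constant multiple of $\bigwedge_{j\notin B}dx_j/x_j$. Hence $\CT_{B'}(\phi x^{-e_{B'}})$ is proportional to the integral of $\phi\,\omega$ over a compact torus. For $k\neq0$ the form $x^{e_B+k}\omega$ is exact, so this integral vanishes. The case $k=0$ is immediate.
\end{proof}

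\section{Morrison-Plesser series}\label{sec.MP}
Fix also $\vv_1,\ldots,\vv_n$ in the lattice $\bar M=\ZZ^{d+1}$, with repetitions allowed. Put $\pi(m)=\sum m_i\vv_i$.

\begin{definition}
The \emph{Morrison-Plesser series} of a chain $w$ at $\pp\in\bar M$ is the formal Laurent series
$$
\Psi^w_\pp=\sum_{m\in\ZZ^n,\ \pi(m)=\pp}\Big(\int_wD^m\Big)\,a^{-m}.
$$
\end{definition}

A \emph{height} is a vector $h\in\RR^n$ whose entries are linearly independent over $\QQ$. We now attach a chain to it. For $y\in\bar M_\RR^*$ put $\ell_j(y)=h_j+y\cdot\vv_j$. We add an index $*$ with $\vv_*=0$, $h_*=0$ and $\ell_*=0$. For a basis $B$ and $i\in B$ let
$$
N_i=\{*\}\cup\{j\notin B:\ \gamma_{ij}\neq0\}.
$$
Thus $N_i$ consists of $*$ and the indices that can replace $i$ in $B$. Consider the piecewise linear system
\begin{equation}\label{trop}
\ell_i(y)=\min_{j\in N_i}\ell_j(y),\qquad i\in B .
\end{equation}
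These are the equations of a local tropical linear space in the sense of \cite{R}.

\begin{lemma}\label{finite}
For a solution $y$ of \eqref{trop}, each minimum is attained at a unique index $\phi(i)$, and
$$
\delta(y):=\det(\vv_i-\vv_{\phi(i)})_{i\in B}\neq0 .
$$
The number of solutions is finite.
\end{lemma}

\begin{proof}
Choose minimizing indices $\phi(i)$. The numbers $y\cdot(\vv_i-\vv_{\phi(i)})=h_{\phi(i)}-h_i$ are independent over $\QQ$, so the integer vectors $\vv_i-\vv_{\phi(i)}$ are linearly independent. In particular, $\phi$ determines $y$. A second minimizing index for some $i$ would give $d+2$ independent vectors in the same way, which is impossible.
\end{proof}

\begin{definition}\label{weight}
The chain $w(h)$ is given by $w(h)_B=\sum_y\sgn\delta(y)$, summed over all solutions of \eqref{trop}.
\end{definition}

This chain depends on the $c_i$ only through their matroid.

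\begin{lemma}\label{circ}
Let $y$ solve \eqref{trop} and suppose that $\mu=\min_j\ell_j(y)$ is negative. Then $S=\{j:\ell_j(y)=\mu\}$ is a union of circuits, each contained in $B\cup\{j\}$ for some $j$.
\end{lemma}

\begin{proof}
If $j\in S\setminus B$ and $\gamma_{ij}\neq0$, then $\ell_i\leq\ell_j$, so $i\in S$. Thus $S$ contains the circuit of $B\cup\{j\}$. If $i\in S\cap B$, then $\phi(i)\in S\setminus B$, and $i$ lies in the circuit of $B\cup\{\phi(i)\}$.
\end{proof}

We say that the system is \emph{homogeneous} if $\bar M=M\oplus\ZZ$, $\vv_i=v_i\oplus1$, and the convex hull $\Delta$ of the $v_i$ has dimension $d$. We then denote by $K$ the cone over $\Delta\oplus 1$ and by $K^\circ$ its interior. The last coordinate on $\bar M$ is called the degree.

A triangulation $\T$ of $\Delta$ has vertices among the $v_i$ and is viewed as the set of its maximum simplices. If all of them are bases, then $\T$ defines a chain, equal to $\sgn\det\vv_B$ for $B\in\T$ and to zero otherwise. We denote this chain by $\T$ as well. Its boundary is supported on $\partial\Delta$. If $\pi(m)\in K^\circ$, then $m^+$ lies in no facet of $\Delta$, so Proposition \ref{poly} applies to $\int_\T D^m$.

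A height $h$ defines a regular triangulation $\T_h$. Its faces are the sets on which $j\mapsto\ell_j(y)$, $1\leq j\leq n$, attains its minimum for some $y$.

\begin{proposition}\label{triang}
If the system is homogeneous and all maximum simplices of $\T_h$ are bases, then $w(h)=\T_h$.
\end{proposition}

\begin{proof}
Faces of $\T_h$ are independent. By Lemma \ref{circ}, a solution of \eqref{trop} therefore has all $\ell_j\geq0$, and so $\ell_i=0$ for $i\in B$. There is one such $y$ if $B\in\T_h$ and none otherwise. For this $y$ all $\phi(i)$ equal $*$.
\end{proof}

The chain of a height can also be a non-regular triangulation.

\begin{example}\label{ex}
Let $v_1,\ldots,v_6$ be $(0,0)$, $(4,0)$, $(2,1)$, $(1,1)$, $(0,4)$, $(1,2)$. The vector $(1,1,0,0,1,0)$ subdivides $\Delta$ into the triangle $346$ and three trapezoids. The diagonals $24$, $35$, $16$ give the standard non-regular triangulation $\T$. Take a small perturbation $h$ of this vector such that $\T_h$ has the diagonals $13$, $35$, $16$. Let $c_1=c_3$ and let the $c_i$ be otherwise general.

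The solutions of \eqref{trop} with all $\ell_j\geq0$ give the five triangles common to $\T$ and $\T_h$. For any other solution, Lemma \ref{circ} shows that $S=\{1,3\}$ and that $B$ contains exactly one of these indices, say $B=\{1,i,i'\}$. Then $\ell_i=\ell_{i'}$ is the minimum of $0,\ell_2,\ell_4,\ell_5,\ell_6$. Modulo the degree function, the locus $S=\{1,3\}$ is a short segment. On it $\ell_2$ and $\ell_4$ are smaller than $\ell_5$ and $\ell_6$, and $\ell_2-\ell_4$ changes sign. So $B=\{1,2,4\}$, and there is one solution. The number $\delta=\det(\vv_1-\vv_3,\vv_2,\vv_4)$ has the sign of $\det\vv_B$, since the line $24$ separates $v_1$ from $v_3$. The same holds for $\{3,2,4\}$. Hence $w(h)=\T$.
\end{example}

\section{Jacobians and residues}\label{sec.jac}
Fix a height $h$. Let $\KK_h$ be the field of Hahn series $\sum_{\mu\in\QQ^n}\kappa_\mu a^\mu$ with complex coefficients, whose support is well ordered by the values $h\cdot\mu$. It is algebraically closed. We denote the leading exponent of $g\neq0$ by $\nu(g)\in\QQ^n$ and the constant term by $\CT(g)$. The field is complete for the valuation $h\cdot\nu$.

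The image of a rational function under $\CC(a)\subset\KK_h$ will be called its \emph{$h$-expansion}. It is the Laurent expansion at the vertex of the Newton polytope of the denominator where $h$ is smallest. Every vertex arises in this way.

Let $F=(F_0,\ldots,F_d)$ be given by \eqref{F}, and let $J=\det(t_k\,\partial F_j/\partial t_k)$. For $\lambda\in\CC^{d+1}$ consider
$$
Y=\{(a,t)\in(\CC^*)^n\times(\CC^*)^{d+1}:\ F(t)=\lambda\}.
$$
The substitution $x_i=a_it^{\vv_i}$ identifies $Y$ with $U_\lambda\times(\CC^*)^{d+1}$, which has dimension $n$. Write $\frac{da}a$ for $\bigwedge_i da_i/a_i$, and similarly for $x$ and $t$. Define an $n$-form $\eta$ on $Y$ by
$$
\eta\wedge dF_0\wedge\cdots\wedge dF_d=\frac{da}a\wedge\frac{dt}t=\frac{dx}x\wedge\frac{dt}t .
$$
Computing in the two coordinate systems, we get for every basis $B$
\begin{equation}\label{eta}
J\eta=\frac{da}a,\qquad x^{e_B}\eta=\pm\frac1{\det c_B}\bigwedge_{j\notin B}\frac{dx_j}{x_j}\wedge\frac{dt}t .
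\end{equation}

A \emph{root} is a solution $\xi\in(\KK_h^*)^{d+1}$ of $F(\xi)=\lambda$. It is a $\KK_h$-point of $Y$. The commuting derivations $\theta_k=a_k\partial/\partial a_k$ act termwise on $\KK_h$. We evaluate regular $n$-forms on $Y$ at a root by
$$
(g_0\,dg_1\wedge\cdots\wedge dg_n)(\xi)=g_0(\xi)\det\big(\theta_kg_l(\xi)\big).
$$
By \eqref{eta} we have $J(\xi)\eta(\xi)=1$. So the roots are simple and finite in number.

\begin{definition}
The \emph{residue} of $t^\pp$ is $R_\lambda(t^\pp)=\sum_\xi\xi^\pp/J(\xi)$, summed over all roots. It is a trace, so it lies in $\CC(a)$ and does not depend on $h$.
\end{definition}

Toric residues are special cases of $R_\lambda$.

\begin{proposition}\label{toric}
Let the system be homogeneous, $d\geq1$ and $\pp=p\oplus(d+1)$.

{\rm(a)} Suppose that for general $a$ the $F_j$ have no common zero on the toric variety of $\Delta$. If $\pp\in K^\circ$, then for general $\lambda$ the function $R_\lambda(t^\pp)$ is the toric residue $\Res_F(t^\pp)$ of \cite{C}, normalized by $\Res_F(J)={\rm Vol}(\Delta)$.

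{\rm(b)} Let $P$ be the convex hull of the points $\sum_{i\in B}v_i$ over all bases $B$. If $p$ is in the interior of $P$, then $R_\lambda(t^\pp)$ is the same for all $\lambda\neq0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 0.4]{CCD}, a toric residue is the sum of the local residues at the common zeros of any $d$ of the polynomials, if these are finite in number and lie in the torus. In (a) the $F_j$ define a finite map to $\PP^d$, and its general fiber $[\lambda]$ is reduced and lies in the torus. So (a) follows after a linear change of the $F_j$.

For (b) write $t=(z,s)$ and $F=sf(z)$. It suffices to compare linearly independent $\lambda$ and $\lambda'$, and we may assume that they are the first two coordinate vectors. Then $\pm(R_\lambda-R_{\lambda'})(t^\pp)$ is the sum of the residues of
$$
\omega=\frac{z^p}{f_0f_1}\cdot\frac{dz/z}{df_2\wedge\cdots\wedge df_d}
$$
on the curve $f_2=\ldots=f_d=0$ in $(\CC^*)^d$. We show that for general $a$ there are no poles at infinity.

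Let $Z$ be a smooth complete toric variety whose fan refines all hyperplanes $(v_i-v_j)^\perp$. For a subspace $W\subseteq\CC^{d+1}$ let $\E_W$ be the subsheaf of $\CC(Z)\otimes(\CC^{d+1}/W)$ generated by the sections $z^{v_i}c_i$. On each affine toric chart the $z^{v_i}$ are totally ordered by divisibility. A basis of $\CC^{d+1}/W$ chosen greedily in this order gives a frame, so $\E_W$ is a vector bundle. It is generated by the given sections. Hence for general $a$ the zero scheme of $f$ in $\E_W$ is smooth and meets all orbits in the expected dimension. It is empty for $W=0$. It is a finite subset of the torus if $W$ is a line, and a complete curve $C$ for $W=\langle\lambda,\lambda'\rangle$.

Let $\E'$, $\mathcal L$, $\mathcal L'$ be the kernels of the maps from $\E_0$, $\E_{\langle\lambda\rangle}$, $\E_{\langle\lambda'\rangle}$ onto $\E_{\langle\lambda,\lambda'\rangle}$. The line bundle $\det\E_0$ has polytope $P$, so $z^pdz/z$ is a section of $K_Z\otimes\det\E_0$. By adjunction it gives a section of $K_C\otimes\det\E'$. The map $\E'\to\mathcal L\oplus\mathcal L'$ sends this to a section of $K_C\otimes\mathcal L\otimes\mathcal L'$. On $C$ the functions $f_1$ and $f_0$ are sections of $\mathcal L$ and $\mathcal L'$ that vanish only in the torus. Thus $\omega$ is regular at infinity, and the residue theorem gives (b).
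\end{proof}

Part (b) defines the toric residue of a general section of the toric vector bundle $\E_0$, which need not split. We now come to the key calculation.

\begin{proposition}\label{jac}
For every admissible $\lambda$ and every basis $B$ there holds
$$
\sum_\xi\CT\big((x^{e_B}\eta)(\xi)\big)=\frac{w(h)_B}{\det c_B}.
$$
\end{proposition}

\begin{proof}
Put $x_*=1$ and $\gamma_{i*}=-\lambda_i$. The equation $F=\lambda$ becomes
\begin{equation}\label{sys}
x_i+\sum_{j\in N_i}\gamma_{ij}x_j=0,\qquad i\in B,
\end{equation}
with all coefficients nonzero. Let $y\in\bar M_\RR^*$ be the valuation of a root $\xi$. Then $x_j$ has valuation $\ell_j(y)$.

For $g\in\KK_h^*$, the series $\theta_kg/g$ is $\nu(g)_k$ plus terms of positive valuation. By \eqref{eta}, the contribution of $\xi$ is therefore proportional to the determinant of the vectors $\nu(x_j)$, $j\notin B$, and $\nu(\xi_0),\ldots,\nu(\xi_d)$. If it is nonzero, then the $\nu(x_j)$, $j\notin B$, are distinct and nonzero. The terms of the sum over $N_i$ in \eqref{sys} then have distinct valuations, so $y$ solves \eqref{trop}.

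Conversely, let $y$ solve \eqref{trop}. By the proof of Lemma \ref{finite}, its coordinates have the form $h\cdot\mu_k$ with $\mu_k\in\QQ^n$. Substitute $t_k=a^{\mu_k}s_k$ and divide \eqref{sys} by $x_i$. Modulo elements of positive valuation we get the binomial system
$$
1+\gamma_{i\phi(i)}\,s^{\vv_{\phi(i)}-\vv_i}=0,\qquad i\in B .
$$
It has $|\delta(y)|$ solutions in $(\CC^*)^{d+1}$, all simple. By Hensel's lemma, exactly $|\delta(y)|$ roots have valuation $y$. At each of them
$$
\frac J{x^{e_B}}=\det c_B\cdot\det\Big(\vv_i+\sum_{j\in N_i}\gamma_{ij}\frac{x_j}{x_i}\vv_j\Big)_{i\in B}
$$
equals $\det c_B\cdot\delta(y)$ plus terms of positive valuation. Since $\eta(\xi)=1/J(\xi)$, these roots together contribute $\sgn\delta(y)/\det c_B$.
\end{proof}

\section{The toric residue mirror theorem}\label{sec.main}
\begin{theorem}\label{main}
Let $\vv_1,\ldots,\vv_n\in\bar M$ be arbitrary, let $c_1,\ldots,c_n$ span $\CC^{d+1}$, and let $\lambda$ be admissible. For every height $h$ and every $\pp\in\bar M$, the $h$-expansion of the rational function $R_\lambda(t^\pp)$ is the Morrison-Plesser series $\Psi^{w(h)}_\pp$.
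\end{theorem}

\begin{remark}
In both cases of Proposition \ref{toric}, the theorem gives the expansion of the toric residue at every vertex. It also shows that the coefficients of $\Psi^{w(h)}_\pp$ are then independent of $\lambda$.
\end{remark}

\begin{proof}
For a regular $n$-form $\omega$ on $Y$ put $I(\omega)=\sum_\xi\CT(\omega(\xi))$. Since the $\theta_k$ commute, we have $\det(\theta_kg_l)=\sum_k\theta_k(g_1C_k)$, where $C_k$ is the cofactor of $\theta_kg_1$. A series of the form $\theta_kg$ has no constant term. Hence $I$ vanishes on exact forms.

We have $a^m=x^mt^{-\pi(m)}$. So the coefficient of $a^{-m}$ in the $h$-expansion of $R_\lambda(t^\pp)$ is
$$
\sum_\xi\CT\big(a^m\xi^\pp/J(\xi)\big)=I\big(x^mt^{\pp-\pi(m)}\eta\big).
$$
The form on the right is the product of a top form on $U_\lambda$ and $t^{\pp-\pi(m)}\frac{dt}t$. It is exact unless $\pi(m)=\pp$. It remains to show that $I(x^m\eta)=\int_{w(h)}D^m$.

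We claim that for every regular function $g$ on $U_\lambda$
$$
I(g\eta)=\sum_B\frac{w(h)_B}{\det c_B}\CT_B(gx^{-e_B}).
$$
By Lemma \ref{span} we may take $g=x^{e_B+k}$. If $k\neq0$, then $g\eta$ is exact by \eqref{eta}, and the right hand side vanishes by the same lemma. If $k=0$, the claim is Proposition \ref{jac}.
\end{proof}

For polynomials with independent coefficients the answer is completely explicit. Let $A_0,\ldots,A_d$ be a partition of the index set, and let $f_j=\sum_{i\in A_j}a_iz^{v_i}$. Let $p$ be an interior lattice point of the Minkowski sum of their Newton polytopes. Take $c_i$ to be the $j$-th coordinate vector for $i\in A_j$. By Proposition \ref{toric}(b) with $\lambda=(1,0,\ldots,0)$ and \cite[Theorem 0.4]{CCD}, the function $R_\lambda(t^{p\oplus(d+1)})$ is the toric residue of $z^p$ with respect to $f_0,\ldots,f_d$, for a suitable orientation of $M$.

\begin{corollary}\label{mixed}
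The coefficient of $a^{-m}$ in the $h$-expansion of this toric residue is zero unless $\sum m_iv_i=p$, all sums $\sum_{i\in A_j}m_i$ equal $1$, and $m^+$ is a basis $B=(i_0,\ldots,i_d)$ with $i_j\in A_j$. In that case it equals
$$
w(h)_B\,\frac{\prod_{i\in B}(-1)^{m_i-1}(m_i-1)!}{\prod_{i\notin B}(-m_i)!}.
$$
\end{corollary}

\begin{proof}
By \eqref{xi}, the integral of $D^m$ is a multiple of the monomial in the coordinates of $\lambda$ with exponents $\sum_{i\in A_j}m_i-1$. It is independent of $\lambda$, so it vanishes unless these exponents are zero. If they are zero, then $m^+$ meets every $A_j$, so only $B=m^+$ can contribute. The multinomial theorem gives its term.
\end{proof}

Here the weights play the role of the combinatorial coefficients in the residue formula of Gelfond and Khovanskii \cite{GK}.

\section{Non-regular triangulations}\label{sec.nonreg}
From now on the system is homogeneous and the $v_i$ are distinct. The following lemma is an integral form of a result of \cite{DHSS}. We include a proof.

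\begin{lemma}\label{comb}
The indicator function of any triangulation $\T$ is an integer combination of those of regular triangulations. The coefficients add up to $1$.
\end{lemma}

\begin{proof}
We work with any vectors $\vv_1,\ldots,\vv_n$ that span a real vector space and lie in an open half-space. Call a set of indices a simplex if its vectors form a basis of this space. An integer function $z$ on simplices is \emph{balanced} if the following holds. Whenever $\tau$ is a basis of a hyperplane with vectors on both sides, the sums of $z(\tau\cup j)$ over the two sides agree. Triangulations are balanced. We show by induction on $n$ that regular triangulations generate the group of balanced functions. The case of the zero space is trivial.

Let $\vv_n$ span an extremal ray. Pass to the quotient by $\vv_n$ and discard the zero vectors. The function $\tau\mapsto z(\tau\cup n)$ is balanced there, so it is a combination of regular triangulations. Each of them is the link of $n$ in a regular triangulation of the original vectors. Indeed, keep its heights, put $h_n=0$, give the discarded vectors large heights, and perturb. After subtracting, we may assume that $z$ vanishes on all simplices that contain $n$.

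If $\vv_1,\ldots,\vv_{n-1}$ do not span, then $z=0$. Otherwise induction gives $z=\sum k_s\T'_s$ with $\T_s'$ regular triangulations of these vectors. Extend $\T_s'$ to $\T_s$ by giving $\vv_n$ a large height. The new simplices are $\tau\cup n$, where $\tau$ is a boundary face of $\T'_s$ whose hyperplane separates $\vv_n$ from the rest. The coefficient of such a simplex in $\sum k_s\T_s$ is $\sum_{j\neq n}z(\tau\cup j)$. By balancing, this equals $z(\tau\cup n)=0$. So $z=\sum k_s\T_s$.

The last claim of the lemma follows by comparing volumes.
\end{proof}

\begin{theorem}\label{nonreg}
Let $\T$ be any triangulation of $\Delta$ whose maximum simplices are bases. Let $\pp$ run over the lattice points of $K^\circ$ of degree $d+1$.

{\rm(a)} The resultant $Q(a)$ of $F_0,\ldots,F_d$ is nonzero, and $Q\,\Psi^\T_\pp$ is equal to the polynomial $Q\Res_F(t^\pp)$.

{\rm(b)} Suppose that every affinely independent set of $d+1$ points is a basis, as in the gradient case. Then $\Psi^\T_\pp$ is an integer combination of vertex expansions of $\Res_F(t^\pp)$. The vertices and the coefficients do not depend on $\pp$, and the coefficients add up to $1$. All $\Psi^\T_\pp$ lie in $\KK_h$ if and only if $\T=\T_h$.

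{\rm(c)} In the gradient case, suppose that $\T$ is unimodular and that all $\Psi^\T_\pp$ converge absolutely at a point $a\in(\CC^*)^n$. Then $\T=\T_h$ for all heights $h$ close to $(-\log|a_i|)_i$.
\end{theorem}

\begin{proof}
We start with (b). The series is linear in the chain, so the first claim follows from Lemma \ref{comb}, Proposition \ref{triang} and Theorem \ref{main}. To identify $R_\lambda$ with $\Res_F$ we need $Q\neq0$, which holds under the general hypothesis of the theorem. Indeed, a face $G$ of $\Delta$ contains a face of $\T$ of dimension $\dim G$. So the vanishing of $F$ at a point of the orbit of $G$ imposes at least $\dim G+1$ linear conditions on $a$, and for general $a$ there is no common zero.

By \cite{CDS}, the product of the resultant and the toric residue is a polynomial in the coefficients of the $F_j$. Thus the identity in (a) holds under the hypothesis of (b), and in particular for general $c_i$. Each coefficient of this identity is a finite sum that depends continuously on the $c_i$, as long as the simplices of $\T$ remain bases. This proves (a).

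If all $\Psi_\pp^\T$ lie in $\KK_h$, then by (a) they are the $h$-expansions of the residues. So they equal $\Psi_\pp^{\T_h}$. For $B\in\T$ we have $\pi(e_B)\in K^\circ$. Comparing the coefficients of $a^{-e_B}$ by \eqref{rels}, we get $B\in\T_h$. Hence $\T=\T_h$. The converse follows from Theorem \ref{main}.

In (c) the $\gamma_{ij}$ are integers and the $\lambda_i$ are primitive integral linear forms in $\lambda$. Each term of \eqref{int} is a Laurent polynomial in the $\lambda_i$ with integer coefficients, and the sum is constant. By Gauss's lemma this constant is an integer. Put $u=(-\log|a_i|)_i$. Convergence now implies that only finitely many exponents $\mu$ of $\Psi^\T_\pp$ have $u\cdot\mu$ below any given bound.

Order the exponents first by $u$ and then by $h$. The support of $\Psi_\pp^\T$ is well ordered. If $h$ is close to $u$, then the smallest exponent of $Q$ in this order is the one that minimizes $h$. So the support of the $h$-expansion $\Psi_\pp^{\T_h}$ is well ordered too. The difference of the two series is annihilated by $Q$. It cannot have a smallest term, so it is zero. We conclude by (b).
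\end{proof}

\begin{remark}
The hypothesis of (b) is needed for its last claim. In Example \ref{ex} the series of a non-regular triangulation are vertex expansions. We make no claim about convergence for non-regular triangulations that are not unimodular, beyond this example.
\end{remark}

\section{Calabi-Yau hypersurfaces}\label{sec.CY}
We now work in the setting of \cite{B}, without regularity. Let $\Delta$ be reflexive of dimension $d\geq2$. The points are $v_0={\bf0}$ and $v_1,\ldots,v_n\in\partial\Delta$, and $c_i=\vv_i$. A \emph{star triangulation} is one whose maximum simplices contain $v_0$. The \emph{Yukawa series} are the $\Psi^\T_\pp$ with $\pp\in2\vv_0+K$ of degree $d+1$. In terms of Section \ref{sec.comp}, these are the series with an insertion of the class $-D_0$ of the anticanonical hypersurface.

\begin{lemma}\label{skel}
If two star triangulations agree on all faces of $\Delta$ of codimension two, then they have the same Yukawa series.
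\end{lemma}

\begin{proof}
The difference of the two chains is a sum of chains $z_\Theta$, supported on the pyramids over the facets $\Theta$ of $\Delta$. By hypothesis, $\partial z_\Theta(\tau)=0$ whenever $0\in\tau$. Let $\pi(m)=\pp\in2\vv_0+K$ have degree $d+1$. We show that $\int_{z_\Theta}D^m=0$.

We may assume that $m^+\subseteq\Theta\cup\{0\}$. Let $\nn$ be the integral linear form that vanishes on the cone over $\Theta$ and has $\nn\cdot\vv_0=1$. With $j$ running over the indices outside $\Theta\cup\{0\}$, we have
$$
x_0=\nn\cdot\lambda-\sum_j(\nn\cdot\vv_j)x_j,\qquad
m_0=\nn\cdot\pp+\sum_j|m_j|\,\nn\cdot\vv_j\geq2+\sum_j|m_j| .
$$
Only monomials of degree at most $\sum|m_j|$ in these $x_j$ can contribute from the factor $x_0^{m_0-1}$. So every term of \eqref{int} vanishes at a general point of the hyperplane $\nn\cdot\lambda=0$. The integral is constant by Proposition \ref{poly}, hence it is zero.
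\end{proof}

A face $G$ with the triangulation $\T|_G$ has integrals of its own, taken in the lattice of the cone over $G$.

\begin{lemma}\label{face}
Let $\T$ be a star triangulation and let $G$ be a face of codimension two. There is a positive integer $\kappa$ such that
$$
\int_\T D_0^2D^m=-\kappa\int_{\T|_G}D^m
$$
whenever $m$ is supported on $G$, $|m|=d-1$, and $\pi(m)$ is in the relative interior of the cone over $G$.
\end{lemma}

\begin{proof}
Let $\Theta$ and $\Theta'$ be the facets that contain $G$, with linear forms $\nn$ and $\nn'$ as above. Let $\kappa$ be the index of the image of $(\nn,\nn')\colon\bar M\to\ZZ^2$. Both integrals are constants. We put $\lambda=\lambda'+\epsilon\mu$, with $\lambda'$ general in the span of the cone over $G$ and $\mu$ general, and let $\epsilon\to0$.

The set $m^+$ lies in no proper face of $G$. So a simplex $\{0\}\cup\sigma$ that contributes has $\sigma\subseteq\Theta$ or $\sigma\subseteq\Theta'$. Suppose that $\sigma\subseteq\Theta$. In taking the constant term we set $x_j=0$ for $j\notin G\cup\sigma\cup\{0\}$, and then $x_0=\epsilon\,\nn\cdot\mu$. Thus the term tends to zero unless some $\lambda_i$ with $i\in\sigma$ vanishes at $\lambda'$. This happens only if $\tau=\sigma\setminus\{i\}$ is a maximum simplex of $\T|_G$. In that case
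$$
x_i=\frac{\epsilon\,(\nn'-\nn)\cdot\mu}{\nn'\cdot\vv_i},\qquad
|\det\vv_{\{0\}\cup\sigma}|=\frac{\nn'\cdot\vv_i}{\kappa}\,|\det\vv_\tau| .
$$
So the term tends to the term of $\tau$ in $\int_{\T|_G}D^m$, multiplied by $\kappa\,\nn\cdot\mu/((\nn'-\nn)\cdot\mu)$. Each $\tau$ arises once from $\Theta$ and once from $\Theta'$. The two factors add up to $-\kappa$.
\end{proof}

\begin{theorem}\label{CY}
Let $\T$ be a star triangulation with vertices $v_0,\ldots,v_n$, and let $\Sigma$ be its fan. Let $X$ be a general anticanonical hypersurface in $\PP_\Sigma$. The following are equivalent.
\begin{enumerate}
\item $X$ is projective.
\item For some height $h$, the triangulations $\T$ and $\T_h$ agree on all faces of codimension two.
\item For some height $h$, each Yukawa series $\Psi^\T_\pp$ is the $h$-expansion of $\Res_F(t^\pp)$.
\end{enumerate}
If $\T$ is unimodular on the faces of codimension two, then these are also equivalent to the absolute convergence of the Yukawa series at a common point of the torus.
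\end{theorem}

The last hypothesis holds for Batyrev's smooth threefolds, where $d=4$ and all lattice points of the two-dimensional faces are used.

\begin{proof}
Assume (2). Decreasing $h_0$ does not change $\T_h$ on $\partial\Delta$, so we may assume that $\T_h$ is a star triangulation. Then (3) follows from Lemma \ref{skel} and Theorem \ref{main}. The $h$-expansions converge at $a_i=e^{-sh_i}$ for $s\gg0$.

By Lemma \ref{face}, the series of Theorem \ref{nonreg} for $\T|_G$ are subseries of the Yukawa series, up to the factor $-\kappa a_0^{-2}$. So (3) implies (2) by Theorem \ref{nonreg}(b), applied to each $G$. In the unimodular case, convergence implies (2) by Theorem \ref{nonreg}(c).

It remains to compare (1) and (2). Let $\bar\PP$ be the toric Fano variety of the fan over the faces of $\Delta$. A face $G$ of codimension $k$ gives an orbit $O_G\subset\bar\PP$ of dimension $k-1$. The variety $X$ is the preimage of a general anticanonical divisor $\bar X\subset\bar\PP$, which misses the fixed points. Hence $X$ depends only on the triangulation of the faces of codimension two. Under (2) it embeds into the projective toric variety of a regular star triangulation.

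Assume (1). If $d\leq3$, then the faces of codimension two are points or segments, and (2) always holds. Let $d\geq4$. By \cite{RS}, the class group of a normal projective variety of dimension at least four restricts isomorphically to that of a general member of an ample base point free linear system. So the intersection of $X$ with the torus has trivial class group. We can thus choose an ample divisor $L$ on $X$ supported on the toric divisors $D_1,\ldots,D_n$.

Let $G$ be the smallest face that contains $v_i$. If its codimension is at least three, then $X\cap D_i$ is irreducible by Bertini's theorem, and we let $h_i$ be its coefficient in $L$. If the codimension is two, then the components of $X\cap D_i$ correspond to the points of the nonempty finite set $\bar X\cap O_G$. For every face $G$ of codimension two fix one point $q_G$ of this set. Let $h_i$ be the coefficient of the component over $q_G$. Choose the other $h_i$ arbitrarily.

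The restriction of $\sum_{i\geq1}h_iD_i$ to $X$ agrees with $L$ near the fiber over $q_G$. So it has positive degree on the complete toric curves of this fiber. These correspond to the interior walls of $\T|_G$. Hence $h$ is strictly convex on $\T|_G$ for every $G$, and a small perturbation of $h$ gives (2).
\end{proof}

\begin{example}
Oda's smooth non-projective threefold \cite[\S2.3]{Oda} has the rays $u_1,u_2,u_3$, $u_0=-u_1-u_2-u_3$ and $u_0+u_i$ for $i=1,2,3$, where $u_1,u_2,u_3$ is a lattice basis. Their convex hull is reflexive, with four triangles and three parallelograms as facets. The fan is the star triangulation that cuts the parallelograms cyclically. Its Yukawa series satisfy TRMC as originally stated. For its product with $\PP^1$ the parallelograms have codimension two. The hypersurface is then a non-projective Calabi-Yau threefold, and its Yukawa series have no common point of absolute convergence. They are still integer combinations of vertex expansions of the toric residues.
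\end{example}

\section{Connection to the original version of TRMC}\label{sec.comp}
Let $\Sigma$ be any complete simplicial fan with ray generators $v_1,\ldots,v_n$. Put $v_0={\bf0}$ and $c_i=\vv_i$. We recall from \cite{B} the direct limit $\mathcal A$ of the higher Stanley-Reisner rings $A_k$, its evaluation map $\int_{\mathcal A}$, and the classes
$$
\Phi_\beta=D_0^{-b_0}\prod_{i=1}^nD_i^{k-b_i}\in A_k,\qquad D_0=-\sum_{i=1}^nD_i,\quad b_0\leq0 .
$$
Let $w$ be the chain equal to $\sgn\det\vv_B$ on the sets $B=\{0\}\cup\sigma$, for $\sigma$ a maximum cone, and to zero on the other bases.

\begin{proposition}\label{same}
If $m_0\geq1$ and $|m|=d+1$, then $\int_wD^m=\int_{\mathcal A}\Phi_{e_0-m}$.
\end{proposition}

\begin{proof}
Let $\langle m\rangle$ denote either side. It vanishes unless $m^+$ lies in some $B=\{0\}\cup\sigma$, and $\langle e_B\rangle=1/|\det\vv_B|$. It also satisfies $\sum_i\vv_i\langle m'+e_i\rangle=0$ whenever $m'_0\geq1$ and $|m'|=d$. For the right hand side these are the relations and the normalization of \cite[Section 2]{B}. For the left hand side they follow from \eqref{rels} and Proposition \ref{poly}.

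These properties determine $\langle m\rangle$. Indeed, let $m^+\subseteq B$ and $m_i\geq2$. The relation for $m'=m-e_i$ expresses $\langle m\rangle$ through the $\langle m-e_i+e_j\rangle$ with $j\notin B$. This lowers $\sum_l\max(m_l-1,0)$. When all $m_l\leq1$, the condition $|m|=d+1$ forces $m=e_B$.
\end{proof}

\begin{corollary}
Let $\PP_\Sigma$ be projective, and let $h$ be a height such that the maximum simplices of $\T_h$ that contain $v_0$ are the sets $\{0\}\cup\sigma$. Let $\pp\in K$ be a lattice point of degree $d$. Then the series $\int_{\mathcal A}\Psi_\pp$ of \cite{B} is obtained from the $h$-expansion of $\Res_F(t^{\pp+\vv_0})$ by keeping the negative powers of $a_0$ and setting $a_0=1$. If $\T_h$ is a star triangulation, then no other powers of $a_0$ occur.
\end{corollary}

\begin{proof}
For $m_0\geq1$ only the simplices that contain $v_0$ contribute to $\int_{\T_h}D^m$. So the first claim follows from Theorem \ref{main} and Propositions \ref{triang} and \ref{same}. Let $\T_h$ be a star triangulation and let $m_0\leq0$. If $m^+$ is a face of $\T_h$, then it lies in a facet of $\Delta$. This contradicts $\pi(m)=\pp+\vv_0\in K^\circ$.
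\end{proof}

For reflexive $\Delta$, the function $\Res_F(t^{\pp+\vv_0})$ at $a_0=1$ is the residue ${\rm Res}_f(t^\pp)$ of \cite{B}, and $h$ selects the vertex $\chi_{\T_h}$ of the secondary polytope. So the case of star triangulations contains \cite[Theorem 5.2]{B}.

\begin{remark}
A height as in the corollary can be obtained from any ample divisor. The corollary thus computes the series of \cite{B} also when $\PP_\Sigma$ is not nef-Fano.
\end{remark}

\begin{remark}
For general $c_i$ our integrals are defined algebraically, and we do not construct moduli spaces that carry them. It would be interesting to find such spaces for the chains $w(h)$.
\end{remark}

\end{document}
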